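# Flexible Demand Manipulation with Arbitrary Consumers and Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Koh (2024) study a designer who raises individual valuations at a cost before a monopolist sets a price. Their main theorems assume scalar types and smooth, convex, submodular costs. We characterize optimal advertising plans without these assumptions, under ex-ante and ex-post welfare at once. Every optimal plan is greedy net of a single *toll*, levied only at prices to which the monopolist is tempted to deviate. For linear objectives this condition is also sufficient at the given price, and a min-max formula determines the price. In the original model we correct the ex-post formula, solve for the quantity sold, and show that submodularity is exactly the condition under which the formula always holds.

## 1 Introduction

Consumers who value a product equally need not be equally easy to persuade. Some ignore advertisements, some respond only up to a point, and reaching any of them may carry a fixed cost. How should advertising be targeted at such a population?

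Dai and Koh (2024), henceforth DK, pose the targeting problem for consumers who differ only in their initial valuation. They assume submodular costs, so that optimal plans preserve the ranking of consumers. Each consumer then faces a known cap on her final valuation, and the designer can treat consumers one at a time. With unequal susceptibility, the designer must also decide who overtakes whom. This changes even the optimal demand curve.

**Example 1.** Valuations are uniform on $[0,1]$. Independently of valuations, three quarters of consumers are immune to advertising. The rest can be moved upward for free, as far as $1$. The designer maximizes consumer surplus measured at final valuations.

**The optimal demand curve.** The optimal plan induces price $1/3$ and profit $1/4$ (Appendix B). With $z_0=1/\sqrt3$, demand at price $z$ is
$$
\frac1{4z}\ \text{ on }[1/3,z_0],\qquad \frac{\sqrt3}2-\frac34z\ \text{ on }[z_0,1].
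$$
DK's analysis would suggest the lower envelope of the unit-elastic curve $1/(4z)$ and the greedy curve $1-\frac34z$. Above $z_0$, optimal demand lies strictly below both.

**The toll.** Charge one per unit of distance for moving a consumer through $(1/3,z_0]$. Add a lump sum of $1-z_0$ for bringing her from below $z_0$ to $z_0$ or beyond. The optimal plan makes every persuadable consumer buy, and sends her to a valuation that maximizes her surplus net of these charges. $\diamondsuit$

**Outline of contribution.** Theorem 1 shows that optimal plans exist and that all of them have this *toll-greedy* structure. Types may have any dimension and any distribution. Costs may be nonconvex, discontinuous or infinite. The objective may be nondifferentiable and may combine both welfare measures. Theorem 2 gives a necessary and sufficient condition for optimality under linear objectives. Neither theorem requires a constraint qualification.

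**Closed forms.** In DK's model, Theorem 1 gives their ex-ante theorem and a corrected version of their ex-post theorem. The printed version of the latter fails in their own example (our Example 2). We also obtain an equation for the quantity sold, which DK's ex-post theorem leaves as a free parameter. DK treat unequal susceptibility for linear ex-ante objectives (their Theorem 1B). Our results also cover ex-post and nonlinear objectives.

**Limits.** The closed form holds for all distributions and objectives if and only if costs are strictly submodular (Proposition 3). The general model contains every optimal transport problem with a uniform scalar target and a bounded Lipschitz cost (Proposition 4). None of our three conditions on costs can be deleted.

**Related literature.** The closest work is DK. We take from them the model, the idea of linearizing the objective at a fixed price, and the unit-elastic cap. Unit-elastic demand is also central in Bergemann, Brooks and Morris (2015), Roesler and Szentes (2017), and Condorelli and Szentes (2020). Krähmer (2024) and Nguyen and Tan (2026) study investments in valuations that the seller does not observe.

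The toll is a relative of a Kantorovich potential, and of the multipliers for dominance constraints in Dentcheva and Ruszczyński (2003). Nutz and Wang (2022) study upward transport between given marginals. Chiappori, McCann and Pass (2017) and Nenna and Pass (2020) solve transport problems from many dimensions to one under a nestedness condition, which we do not impose. In our degenerate case we cut the line at points that no mass can cross. This follows the use of irreducible components by Beiglböck, Nutz and Touzi (2017); see also Ley (2025).

**Organization.** Section 2 sets out the model and Section 3 states the main results. Section 4 derives closed forms, Section 5 establishes the limits, and Section 6 concludes. Proofs are in the appendices.

## 2 Model

**Types.** Types $\theta$ lie in a Polish space $\Theta$ and have distribution $\mu$. The initial valuation $x=x(\theta)\ge0$ is a Borel function. Initial demand is $\bar F(z)=\mu(x\ge z)$. We assume that profit without advertising, $r^M=\sup_z z\bar F(z)$, is positive.

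**Plans.** Moving type $\theta$ to valuation $y$ costs $c(\theta,y)\in[0,\infty]$. The function $c$ is Borel, and by convention $c(\theta,y)=0$ for $y\le x(\theta)$. A *plan* is a distribution $\pi$ of $(\theta,y)$ with first marginal $\mu$, with $y\ge x$ almost surely, and with finite cost $C(\pi)=\int c\,d\pi$. It generates demand and revenue
$$
\bar F_\pi(z)=\pi(y\ge z),\qquad R_\pi(z)=z\bar F_\pi(z).
$$
The *price of $\pi$* is the lowest maximizer of $R_\pi$.

**Welfare.** Producer surplus, ex-ante consumer surplus and ex-post consumer surplus at price $p$ form the vector
$$
S(p,\pi)=(PS,CS^A,CS^P)=\int \mathbb 1_{y\ge p}\,(p,\ x-p,\ y-p)\,d\pi .
$$

**Designer's problem.** The designer chooses $\pi$ to maximize $\phi(S(p,\pi),C(\pi))$, where $p$ is the price of $\pi$. Write $\mathbf 1=(1,1,1)$.

**Assumption 1.** The function $\phi:\mathbb R^3\times\mathbb R\to\mathbb R$ is continuous, weakly increasing in $S$, and strictly decreasing in $C$. For some $L>0$, we have $\phi(S+\varepsilon\mathbf 1,C+L\varepsilon)\le\phi(S,C)$ for all $S$, $C$ and $\varepsilon\ge0$.

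Thus $L$ bounds the designer's willingness to pay for surplus.

**Assumption 2.**

- (i) **Semicontinuity.** Each $c(\theta,\cdot)$ is lower semicontinuous.
- (ii) **Stopping short is affordable.** For each $p$ there is an integrable $k_p:\Theta\to\mathbb R_+$ with $c(\theta,p)\le c(\theta,y)+k_p(\theta)$ for all $y\ge p$.
- (iii) **Growth.** There are $L'>L$ and an integrable $K:\Theta\to\mathbb R_+$ with $c(\theta,y)\ge L'y-K(\theta)$.

Condition (ii) holds if $c$ is weakly increasing in $y$. It also holds if every $c(\cdot,p)$ is finite and integrable. By (iii), final valuations have a finite mean under every plan. Hence $R_\pi$, which is upper semicontinuous, vanishes at infinity. The price of $\pi$ therefore exists, and both price and profit are at least $r^M$.

**The DK model.** This is the special case $\theta=x$ with the following restrictions.

- Valuations have a finite mean and are supported on an interval, with a positive density in its interior. The lowest monopoly price exceeds the bottom of the interval.
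- On $\{y\ge x\}$ the cost is twice continuously differentiable and strictly submodular. Moreover $c_y(x,x)=0$, $c_{yy}>0$, and $\inf_x c_y(x,x+M)\to\infty$ as $M\to\infty$.
- The objective involves one consumer surplus measure. It is differentiable with bounded partial derivatives, and $\partial\phi/\partial C$ is bounded away from zero.

Our assumptions hold in this model. For (iii), any $L'$ works with $K=L'(x+M)$ and $M$ large.

## 3 Advertising as congestion

Raising a valuation past $z$ makes the price $z$ more tempting to the monopolist. Consumers therefore compete for a limited capacity at each $z$ above the target price. The toll prices this capacity.

Let $W$ be the set of weights $w=(w_0,w_A,w_P)\ge0$ whose sum is at most $L$. Given $p$ and $w$, a consumer's contribution to the objective is
$$
g(\theta,y)=\mathbb 1_{y\ge p}\big[w_0p+w_A(x-p)+w_P(y-p)\big]-c(\theta,y).
$$
A *toll* is a countable sum $\tau$ of finite measures on $(p,\infty)$. Moving a consumer from $x$ to $y$ incurs the charge $\tau((x,y])$. Each sale raises profit and so adds capacity at every higher price. It is rewarded with the *bonus*
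$$
B_\tau=p\int\frac{d\tau(z)}z\in[0,\infty].
$$

**Definition 1.** A plan $\pi$ with price $p$ is *toll-greedy* for $w$ if there is a toll $\tau$ such that:

- (a) $\tau$ is concentrated on $\{z>p:R_\pi(z)=R_\pi(p)\}$;
- (b) for $\pi$-almost every $(\theta,y)$,
$$
y\in\operatorname*{arg\,max}_{y'\ge x}\ \Big\{g(\theta,y')+B_\tau\mathbb 1_{y'\ge p}-\tau((x,y'])\Big\}.
$$

If $B_\tau=\infty$, we read (b) with the bonus term deleted and with the added constraint $y'\ge p$ for every type with $c(\theta,p)<\infty$. We call the maximand the *score*.

**Theorem 1.** *Under Assumptions 1 and 2, an optimal plan exists, and every optimal plan is toll-greedy for some $w\in W$. Moreover:*

- *A surplus that $\phi$ ignores can be given weight zero. If $\phi$ is differentiable at the optimum and $\partial\phi/\partial C<0$ there, one can take $w=\nabla_S\phi/|\partial\phi/\partial C|$.*
- *The toll can be taken finite unless profit equals $r^M$ and almost every consumer with $c(\theta,p)<\infty$ buys.*

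Whatever the dimension of types, consumers interact only through one measure on the line.

For the converse, fix $w\in W$ and define
$$
\Pi(p)=\{\pi:R_\pi(z)\le R_\pi(p)\text{ for all }z>p\},\qquad J_p(\pi)=\int g\,d\pi .
$$
Let $V(p)=\sup_{\Pi(p)}J_p$, with $\sup\emptyset=-\infty$. For a finite toll, put
$$
U_\tau(\theta,y)=g(\theta,y)+B_\tau\mathbb 1_{y\ge p}-\tau((p,y]),\qquad D_p(\tau)=\int\sup_{y\ge x}U_\tau(\theta,y)\,d\mu .
$$
The function $D_p$ is convex and depends only on primitives.

**Theorem 2.** *Let $\phi=w\cdot S-C$ with $w\in W$, and let Assumption 2 hold.*

- *(i) For every $p>0$, $V(p)=\inf_\tau D_p(\tau)$, where $\tau$ ranges over finite tolls. The designer's value is $\max_{p>0}\inf_\tau D_p(\tau)$. This part does not need Assumption 2(ii).*
- *(ii) A plan with price $p$ maximizes $J_p$ on $\Pi(p)$ if and only if it is toll-greedy for $w$. Hence a plan is optimal if and only if it is toll-greedy for $w$ and its price maximizes $V$.*

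The main difficulty is the exceptional case in Theorem 1. There the pricing constraints may have no strictly feasible point, so the usual multiplier theorem does not apply. Both Example 1 and DK's ex-post example fall in this case.

Infinite tolls can then be necessary. Let half of consumers be immune, with $x=2$. Let the others have $x=0$ and be movable up to $1$ for a fixed cost, exponentially distributed with mean $1/2$. Maximizing $CS^P-C$ requires converting all of them, since otherwise the price stays at $2$. No finite bonus induces this.

## 4 Recovering closed forms

Each additional assumption on costs yields one feature of the solution. If $c(\theta,\cdot)$ is finite and strictly convex on $[x,\infty)$, define
$$
\Gamma(\theta)=\operatorname*{arg\,max}_{y\ge x}\ \{w_Py-c(\theta,y)\}.
$$

**Proposition 1.** *Let $\pi$ be optimal, with price $p$, profit $r$, and $(w,\tau)$ as in Theorem 1. The following hold almost surely.*

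*(i) **Increasing costs.** Suppose $w_P=0$ and $c(\theta,\cdot)$ is strictly increasing on the part of $[x,\infty)$ where it is finite. Then each consumer is left alone or moved to exactly $p$. A consumer with $x<p$ is moved if $c(\theta,p)+w_A(p-x)<w_0p+B_\tau$, and is left alone if the opposite strict inequality holds.*

*(ii) **Convex costs.** Suppose $c(\theta,\cdot)$ is finite and strictly convex on $[x,\infty)$. Then each buyer satisfies*
$$
y=\big(p\vee\Gamma(\theta)\big)\wedge\frac r\rho ,
$$
*where her final rank $\rho$ is any number in $[\bar F_\pi(y+),\bar F_\pi(y)]$ and $r/0=\infty$.*

*(iii) **Submodularity in one coordinate.** Suppose $\theta=(t,s)$, where $t$ is real and atomless conditional on $s$. Suppose $x$ is weakly increasing in $t$, $c$ is finite, and*
$$
c(t,s,y')-c(t,s,y)>c(t',s,y')-c(t',s,y)\quad\text{whenever } t<t',\ x(t',s)\le y<y'. \tag{1}
$$
*Then $\pi$ is induced by a map that is weakly increasing in $t$.*

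Part (iii) covers unequal susceptibility. For instance, take $t=x$ and $c=(y-x)^2/s$ with $s>0$ integrable.

In the DK model, final and initial ranks coincide. Write $x_t=\bar F^{-1}(t)$.

**Proposition 2.** *In the DK model, an optimal plan with price $p$ and quantity $q$ is induced by*
$$
T(x)=\begin{cases}x&\text{if }x<x_q,\\[2pt] \big(p\vee\Gamma(x)\big)\wedge\dfrac{pq}{\bar F(x)}&\text{if }x\ge x_q.\end{cases} \tag{2}
$$
*The function*
$$
\Delta(t)=w_0p+w_A(x_t-p)-c(x_t,p)+p\int_p^\infty\frac{\big(w_P-c_y(x_{pt/z},z)\big)^+}{z}\,dz
$$
*is continuous and strictly decreasing on $[r^M/p,1]$. The quantity $q$ is its zero if it has one. Otherwise $q=1$ if $\Delta>0$, and $q=r^M/p$ if $\Delta<0$.*

When $w_P=0$, formula (2) moves the interval $[x_q,p)$ to $p$. This is DK's Theorem 1.

When $w_P>0$, it differs from their Theorem 2 in one respect. DK place at exactly $p$ any buyer whom it would be unprofitable to convert for her own sake. But once she must buy, the cost of reaching $p$ is sunk, and moving her further can pay.

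**Example 2.** Let $x$ be uniform on $[0,1]$, $c=2(y-x)^2$, and $\phi=CS^P-C$. This is DK's Example 2. The unique optimal plan is
$$
T(x)=\min\Big\{x+\frac14,\ \frac1{4(1-x)}\Big\}.
$$

To prove this, let $\tau$ have density $5-4z-1/z\ge0$ on $(1/4,1)$. Then $\kappa=\int z^{-1}d\tau=5\ln4-6<1$. Any plan has profit $r\ge1/4$ and satisfies $\int\tau((0,y])\,d\pi=\int\bar F_\pi\,d\tau\le\kappa r$. Therefore
$$
CS^P-C\le\int(y-c)\,d\pi-r\le\int\big[y-c-\tau((0,y])\big]d\pi-\frac{1-\kappa}4 .
$$
The derivative of the bracket in $y$ is $1/y-4(1-x)$ on $[1/4,1]$ and $1-4(y-x)$ elsewhere. It is continuous and strictly decreasing, and it vanishes at $T(x)$. So $T(x)$ uniquely maximizes the bracket. Under $T$, everyone buys at price $1/4$ and demand is $1/(4z)$ on $[1/4,1]$, so both inequalities are equalities.

The price and quantity agree with DK's. Their constrained-greedy plan, however, pools $[0,1/8)$ at $1/4$, whereas $T$ is strictly increasing. Their Theorem 2 therefore needs the amendment (2). $\diamondsuit$

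## 5 Limits of the characterization

**The closed form requires submodularity.** No weaker condition on costs can replace it.

**Proposition 3.** *Let $c$ satisfy the conditions of the DK model other than submodularity. The following are equivalent.*

- *(a) $c$ is strictly submodular on $\{y\ge x\}$, in the sense of (1) with $t=x$.*
- *(b) For every distribution allowed in the DK model and every $\beta>0$, every maximizer of $\beta CS^P-C$ satisfies (2) with $w_P=\beta$.*

**The general problem contains optimal transport.** An explicit solution for all costs would have to solve all of the following transport problems.

**Proposition 4.** *Let $\mu_0$ be a distribution on a Polish space $\Theta_0$. Let $\ell:\Theta_0\times[0,1]\to\mathbb R$ be bounded, Borel, and $1$-Lipschitz in its second argument. There is a market satisfying Assumptions 1 and 2, with $\phi=CS^P-C$, whose optimal plans correspond one-to-one to the couplings of $\mu_0$ and the uniform distribution that minimize the expectation of $\ell$.*

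For example, let $\theta$ be uniform on $[0,1]$ and $\ell(\theta,u)=\frac12\big|\theta-|2u-1|\big|$. The unique optimal coupling splits $\theta$ between $(1\pm\theta)/2$. So optimal advertising may have to randomize over an atomless population.

**Each part of Assumption 2 is needed.** Take $x\equiv1$ and $\phi=PS-C$. Without (i), let $c=0$ on $[1,2)$ and $c=\infty$ from $2$ onward. If (iii) allowed $L'=L$, we could let $c=y+1/y-2$. In both cases the value is $2$ and is not attained.

For (ii), let one third of consumers be immune, with $x$ uniform on $[1,3/2]$. The others have $x=0$ and can be moved for free to $3/2$, but nowhere else. Let $\phi=CS^P-C$. Moving a mass $m\le2/3$ gives
$$
p=\max\{1,\tfrac34(1+m)\},\qquad CS^P=m(\tfrac32-p)+\tfrac13(\tfrac32-p)^2 .
$$
Surplus rises up to $m=1/3$ and falls afterwards. At $m=1/3$ the monopolist's only optimal price is $1$, so the toll must vanish. A greedy plan would then have $m=2/3$. The optimum is therefore not toll-greedy for the designer's weights.

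## 6 Discussion

DK's tradeoff between advertising technology and pricing incentives survives arbitrary heterogeneity. Its general form is a common toll on the valuations that tempt the monopolist. Convexity turns the toll into a cap that depends on a consumer's final rank, and submodularity identifies that rank with her initial one.

Finding the price still takes a one-dimensional search, as it does in monopoly pricing without advertising. We have also kept DK's premises that types can be targeted exactly and that advertising raises valuations by a known amount. We do not treat noisy persuasion. The last example in Section 5 suggests that it will require more than a toll.

## Appendix A: Proofs of results in Section 3

### A.1 Outline and preliminaries

Lemma 1 removes downward deviations. Lemmas 2 and 3 give existence, and Lemma 4 linearizes the objective. Lemma 5 shows that there is no duality gap. Lemma 6 constructs the toll, and Lemma 7 proves sufficiency.

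We use three standard results.

**(F1)** Let $\pi_n$ be distributions on $\Theta\times\mathbb R_+$ with first marginal $\mu$ and tight second marginals. There are a subsequence and a distribution $\pi$ with first marginal $\mu$ such that $\liminf\int h\,d\pi_n\ge\int h\,d\pi$ for every Borel $h$ with values in $[0,\infty]$ that is lower semicontinuous in $y$ (Balder, 1984; Valadier, 1990).

**(F2)** If $U$ is Borel and $\psi(\theta)=\sup_{y\ge x}U(\theta,y)$ is finite, then $\psi$ is universally measurable. For each $\varepsilon>0$ there is a universally measurable $\varepsilon$-maximizer (Bertsekas and Shreve, 1978, Propositions 7.47 and 7.50).

**(F3)** Consider a real function on the product of a convex set and a compact cube that is affine in each argument. The supremum over the convex set and the minimum over the cube can be interchanged (Fan, 1953).

For $w\in W$ and $y\ge x$, Assumption 2(iii) gives
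$$
g\le Ly-c\le K-(1-L/L')\,c. \tag{3}
$$
To *trim* a plan at $p$ is to return every consumer with $y<p$ to her initial valuation. This weakly lowers cost. It changes neither $S(p,\cdot)$ nor demand on $[p,\infty)$.

### A.2 Existence and linearization

**Lemma 1.** *If $\pi\in\Pi(p)$, some plan gives the designer at least $\phi(S(p,\pi),C(\pi))$.*

*Proof.* Trim $\pi$ at $p$. The trimmed plan has a price $\tilde p\le p$ and profit at least $R_\pi(p)$. Previous buyers pay weakly less. New buyers have $x=y\ge\tilde p$, so their surplus is nonnegative under both measures. ∎

**Lemma 2.** *Let $p_n\to p>0$, and let $\pi_n$ be plans with bounded costs. Suppose $\limsup_n[R_{\pi_n}(z)-R_{\pi_n}(p_n)]\le0$ for every rational $z>p$. Then some $\pi\in\Pi(p)$ satisfies*
$$
\phi(S(p,\pi),C(\pi))\ge\limsup_n\phi(S(p_n,\pi_n),C(\pi_n)).
$$

*Proof.* We may assume that $\pi_n$ is trimmed at $p_n$. By Assumption 2(iii), the means $\int y\,d\pi_n$ are bounded. Pass to a subsequence that attains the limsup and along which the means, surpluses and costs converge. Let $\pi$ be given by (F1).

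Taking $h=\mathbb 1_{y<x}$ shows that $y\ge x$ under $\pi$. Taking $h=y$ shows that $\delta=\lim\int y\,d\pi_n-\int y\,d\pi\ge0$. Taking $h=c-L'y+K$ gives
$$
\lim C(\pi_n)\ge C(\pi)+L'\delta .
$$
In particular, $\pi$ is a plan. We now bound the three surpluses.

- For $p'<p$, the choice $h=\mathbb 1_{y<p'}$ gives $\limsup\bar F_{\pi_n}(p_n)\le\bar F_\pi(p')$. Letting $p'\uparrow p$ yields $\lim R_{\pi_n}(p_n)\le R_\pi(p)$.
- Since $\pi_n$ is trimmed, $CS^A(p_n,\pi_n)=\int(x-p_n)^+d\mu-\int(p_n-x)^+\mathbb 1_{y>x}\,d\pi_n$. Use $h=(p-x)^+\mathbb 1_{y>x}$, which dominates $(p-x)^+\mathbb 1_{y\ge p}$. The limit is at most $CS^A(p,\pi)$.
- Write $(y-p)^+=y-y\wedge p$ and use $h=y\wedge p$. This gives $\lim CS^P(p_n,\pi_n)\le CS^P(p,\pi)+\delta$.

The limiting payoff is thus at most $\phi(S(p,\pi)+\delta\mathbf 1,C(\pi)+L\delta)\le\phi(S(p,\pi),C(\pi))$.

Finally, for rational $z>p$, the choice $h=\mathbb 1_{y>z}$ gives
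$$
z\,\pi(y>z)\le\liminf R_{\pi_n}(z)\le R_\pi(p).
$$
Approximating any $z>p$ from below by rationals shows that $\pi\in\Pi(p)$. ∎

**Lemma 3.** *An optimal plan exists.*

*Proof.* Not advertising yields at least $\phi(0,0)$. Take a maximizing sequence $\pi_n$ with payoffs at least $\phi(0,0)$, prices $p_n$, quantities $q_n$ and costs $C_n$. Let $Y_n=\int_{y\ge p_n}y\,d\pi_n$, so that $Y_n\ge p_nq_n\ge r^M$. Each surplus is at most $Y_n$, and hence
$$
\phi(0,0)\le\phi(Y_n\mathbf 1,C_n)\le\phi(0,C_n-LY_n).
$$
So $C_n\le LY_n$. Assumption 2(iii) then gives
$$
(L'-L)r^M\le(L'-L)Y_n\le\int_{y\ge p_n}K\,d\pi_n .
$$
Thus $Y_n$ and $C_n$ are bounded. For every $M$, the last integral is at most $Mq_n+\int_{K>M}K\,d\mu$, so $q_n$ is bounded away from zero. Since $r^M\le p_n\le Y_n/q_n$, a subsequence of prices has a positive finite limit. Apply Lemma 2 and then Lemma 1. ∎

**Lemma 4.** *An optimal plan with price $p$ maximizes $J_p$ on $\Pi(p)$ for some $w\in W$. The weights can be chosen as in Theorem 1.*

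*Proof.* Let $(S^*,C^*)$ be its outcome. The set
$$
A=\{(S(p,\pi)-S^*,\ C(\pi)-C^*):\pi\in\Pi(p)\}
$$
is convex and contains $0$. Put $e(s)=\max\{0,-s_1,-s_2,-s_3\}$, and let $E$ be the open convex cone $\{(s,d):d<-Le(s)\}$. For $(s,d)\in E$, Assumption 1 gives
$$
\phi(S^*+s,C^*+d)>\phi(S^*-e(s)\mathbf 1,C^*-Le(s))\ge\phi(S^*,C^*).
$$
By Lemma 1, $A$ and $E$ are disjoint. So some linear form $w\cdot s-\gamma d$ is nonpositive on $A$ and positive on $E$. Since $(0,-1)\in E$, we may normalize $\gamma=1$. The closure of $E$ contains $(s,0)$ for all $s\ge0$, and it contains $(-\mathbf 1,-L)$. Hence $w\in W$.

If $\phi$ ignores a surplus, run the same argument without that coordinate. In the differentiable case, differentiate $\phi$ along segments in $A$ that start at $0$. The resulting weights lie in $W$ by Assumption 1. ∎

### A.3 Duality

Fix $p$ and $w$, and write $J=J_p$ and $D=D_p$. For a finite toll let $\psi_\tau(\theta)=\sup_{y\ge x}U_\tau(\theta,y)$. By (3), $-\tau((p,\infty))\le\psi_\tau\le K+B_\tau$. By Fubini's theorem, every plan satisfies
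$$
D(\tau)-J(\pi)=\int(\psi_\tau-U_\tau)\,d\pi+\int\frac{R_\pi(p)-R_\pi(z)}z\,d\tau(z). \tag{4}
$$
Both terms are nonnegative on $\Pi(p)$, so $D(\tau)\ge V(p)$. The $\varepsilon$-maximizers in (F2) have finite total cost by (3). Hence $D(\tau)=\sup_\pi\int U_\tau\,d\pi$, with the supremum over all plans.

**Lemma 5.** *There are finite tolls $\tau_n$ with $D(\tau_n)\to V(p)$.*

*Proof.* Enumerate the rationals above $p$ as $z_1,z_2,\dots$, and set
$$
V_n=\sup_\pi\Big\{J(\pi)-n\sum_{i\le n}\big(R_\pi(z_i)-R_\pi(p)\big)^+\Big\}.
$$
The expression in braces is the minimum over $a\in[0,n]^n$ of
$$
J(\pi)+\sum_{i\le n} a_i\big(R_\pi(p)-R_\pi(z_i)\big)=\int U_\tau\,d\pi,\qquad \tau=\sum_{i\le n}a_iz_i\delta_{z_i}.
$$
By (F3), $V_n=D(\tau_n)$ for some finite toll $\tau_n$. The values $V_n$ decrease to a limit $V_\infty\ge V(p)$. If $V_\infty=-\infty$, we are done.

Otherwise choose $\pi_n$ within $1/n$ of the supremum. Then $J(\pi_n)\ge V_\infty-1/n$. By (3), both the costs and the penalties are bounded. So $(R_{\pi_n}(z_i)-R_{\pi_n}(p))^+\to0$ for every $i$. Lemma 2, applied to the objective $w\cdot S-C$, gives $\pi\in\Pi(p)$ with $J(\pi)\ge V_\infty$. ∎

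For the next two lemmas, let
$$
\bar q=\mu(c(\theta,p)<\infty),\qquad r_+=\sup_{z>p}z\bar F(z)\le r^M .
$$
By Assumption 2(ii), a type with $c(\theta,p)=\infty$ cannot be made to buy at finite cost. Therefore
$$
r_+\le R_\pi(p)\le p\bar q\quad\text{for all }\pi\in\Pi(p). \tag{5}
$$

**Lemma 6.** *Let $\pi$ have price $p$ and profit $r$, and let it maximize $J$ on $\Pi(p)$. Then $\pi$ is toll-greedy. The toll can be taken finite unless $r_+=r=p\bar q$.*

*Proof.* Let $\nu$ be the distribution of $y$ under $\pi$. Let $Z=\{z\ge p:R_\pi(z)=r\}$, a compact set.

**Step 1: approximate optimality conditions.** Take $\tau_n$ from Lemma 5. Both terms in (4) tend to zero. Along a subsequence, $\psi_{\tau_n}-U_{\tau_n}\to0$ almost surely. So for $\pi$-almost every $(\theta,y)$,
$$
\limsup_n\big[U_{\tau_n}(\theta,y')-U_{\tau_n}(\theta,y)\big]\le0\quad\text{for all }y'\ge x. \tag{6}
$$
The function $r-R_\pi$ is bounded away from zero on any closed set $A\subset[p,\infty)$ that misses $Z$. For every such set,
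$$
\int_A z^{-1}\,d\tau_n\to0. \tag{7}
$$
Call $y\ge p$ *quiet* if
$$
\lim_{\varepsilon\downarrow0}\limsup_n\tau_n((y,y+\varepsilon])=0 .
$$
If $y\ge p$ is an atom of $\nu$, then $R_\pi(y+)=R_\pi(y)-y\,\nu(\{y\})<r$. The second term of (4) tends to zero, so $y$ is quiet. Consequently, *every countable set of non-quiet points is $\nu$-null*.

**Step 2: a bound on the tolls.** Form a plan $\pi^\circ$ by sending the buyers under $\pi$ to $p\vee x$ and everyone else to $x$. Its cost is finite by Assumption 2(ii). If $r<p\bar q$, also send to $p$ the non-buyers with $c(\theta,p)\le M$, where $M$ is large enough that they have positive mass.

Let $r^\circ=R_{\pi^\circ}(p)$. By (5), either $r^\circ>r_+$, or else $r^\circ=r_+=r=p\bar q$. Demand under $\pi^\circ$ equals $\bar F$ above $p$. Applying (4) to $\pi^\circ$ gives
$$
\sup_n\int\frac{r^\circ-z\bar F(z)}z\,d\tau_n(z)<\infty. \tag{8}
$$

**Step 3: the case $r^\circ>r_+$.** The measures $d\lambda_n=z^{-1}d\tau_n$ have bounded mass by (8) and are tight by (7). Along a subsequence they converge weakly on $[p,\infty)$ to a finite measure $\lambda$. By (7), $\lambda$ is concentrated on $Z$. Let $d\tau=z\,d\lambda$ on $(p,\infty)$. This toll is finite and satisfies (a).

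For $y\ge p$, the bonus net of charges is
$$
N_n(y)=B_{\tau_n}-\tau_n((p,y])=\int(p-z\mathbb 1_{z\le y})\,d\lambda_n(z).
$$
The integrand vanishes at $z=p$. So its integral against $\lambda$ equals $N(y)=B_\tau-\tau((p,y])$, even if $\lambda$ has an atom at $p$. The integrand is bounded and lower semicontinuous in $z$. Hence $\liminf N_n(y)\ge N(y)$ for all $y\ge p$, and $N_n(y)\to N(y)$ if $\lambda(\{y\})=0$.

Convergence also holds at every quiet $y$. Indeed, if $y+\varepsilon$ is not an atom of $\lambda$, then
$$
\limsup N_n(y)\le N(y+\varepsilon)+\limsup\tau_n((y,y+\varepsilon]),
$$
and $N(y+\varepsilon)\le N(y)$. The remaining points are countably many and non-quiet, so they are $\nu$-null.

Below $p$, $U_{\tau_n}=U_\tau=g$. Thus $U_{\tau_n}\to U_\tau$ holds $\pi$-almost surely, and $\liminf U_{\tau_n}\ge U_\tau$ holds everywhere. By (6), $y$ almost surely maximizes $U_\tau(\theta,\cdot)$. The score differs from $U_\tau$ by $\tau((p,x])$, which does not depend on the destination. This proves (b).

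**Step 4: the toll when $r_+=r=p\bar q$.** Define
$$
O=\{z>p:z\bar F(z)<r\},\qquad H=(p,\infty)\setminus O .
$$
The set $O$ is open and $H\subset Z$. By (8) and upper semicontinuity, the $\tau_n$ have bounded mass on each compact subset of $O$. Along a subsequence they converge vaguely on $O$ to a locally finite measure $\tau_O$. By (7), it is concentrated on $Z$.

Let $H_0$ consist of a countable dense subset of $H$ and the finite right endpoints of the components of $O$. Any interval $(a,b]$ with $a\ge p$ that meets $H$ also meets $H_0$. Let $\tau$ be $\tau_O$ plus an infinite atom at each point of $H_0$. This toll satisfies (a).

For $z\in H_0$ we have $\pi(x<z\le y)=\bar F_\pi(z)-\bar F(z)=0$. So almost every buyer has $(p\vee x,y]\subset O$. Points of $O$ that are not atoms of $\tau_O$ are quiet. By Step 1, we may also assume that $y$ is quiet whenever it lies in $O$ or is the left endpoint of a component of $O$.

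**Step 5: greediness when $r_+=r=p\bar q$.** Fix a buyer $(\theta,y)$ with these properties who satisfies (6). Let $y'\ge p\vee x$ have finite cost.

Suppose $y'>y$. If $(y,y']$ meets $H$, its toll is infinite. Otherwise $y$ is quiet. Vague convergence on the compact sets $[y+\varepsilon,y']$, together with (6), gives
$$
g(\theta,y')-g(\theta,y)\le\limsup\tau_n((y,y'])\le\tau((y,y']).
$$

Suppose $y'<y$. Then $(y',y]\subset O$, so $y$ is quiet. Vague convergence on the open sets $(y',y+\varepsilon)$, together with (6), gives
$$
g(\theta,y)-g(\theta,y')\ge\liminf\tau_n((y',y])\ge\tau((y',y]).
$$
The choice $y'=p\vee x$ shows that the charge $\tau((x,y])$ is finite. Hence $y$ maximizes $g(\theta,y')-\tau((x,y'])$ over $y'\ge p\vee x$.

Since $r=p\bar q$, almost every type with $c(\theta,p)<\infty$ buys. For the other types, (6) with $y'=x$ gives $c(\theta,y)=0$, which is optimal for them. This proves (b) when $B_\tau=\infty$.

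If $B_\tau<\infty$, then $H$ is empty, so the supremum $r_+$ is not attained. It must be approached as $z\downarrow p$, which gives $p\bar F(p)\ge r=p\bar q$. Then almost no type with $x<p$ can be made to buy. The bonus affects no one's choice, and (b) holds again. ∎

**Lemma 7.** *A toll-greedy plan $\pi$ with price $p$ maximizes $J$ on $\Pi(p)$.*

*Proof.* Suppose $B_\tau<\infty$. By (a), $\tau$ is concentrated on a bounded set, so it is finite. Both terms in (4) vanish, and $J(\pi)=D(\tau)\ge V(p)$.

Suppose $B_\tau=\infty$. Then profit is $r=p\bar q$. Comparing a buyer's score at $y$ with her score at $p\vee x$ gives $\tau((x,y])\le w_Py+k_p(\theta)$. By Tonelli's theorem, the total charge under any plan $\pi'$ is
$$
P(\pi')=\int\tau((x,y])\,d\pi'=\int(\bar F_{\pi'}-\bar F)\,d\tau .
$$
Hence $P(\pi)=\int z^{-1}(r-z\bar F(z))\,d\tau$ is finite. Since $\int z^{-1}d\tau=\infty$, this forces $r_+=r$.

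Now take $\pi'\in\Pi(p)$. By (5), $R_{\pi'}(p)=r=p\bar q$, so almost every type with $c(\theta,p)<\infty$ buys under $\pi'$. Condition (b) gives $J(\pi')-P(\pi')\le J(\pi)-P(\pi)$. By (a), $\bar F_{\pi'}(z)\le r/z=\bar F_\pi(z)$ for $\tau$-almost every $z$, so $P(\pi')\le P(\pi)<\infty$. Therefore $J(\pi')\le J(\pi)$. ∎

### A.4 Proofs of Theorems 1 and 2

Theorem 1 follows from Lemmas 3, 4 and 6. For its last claim, note that $r_+\le r^M\le r$, so the exceptional case of Lemma 6 has $r=r^M$ and quantity $\bar q$.

For Theorem 2, Lemma 5 and (4) give $V(p)=\inf_\tau D_p(\tau)$. By Lemma 1, $V(p)$ never exceeds the designer's value. The two are equal at the price of an optimal plan, which exists by Lemma 3. None of this uses Assumption 2(ii), so part (i) follows. Lemmas 6 and 7 then give part (ii). ∎

## Appendix B: Proofs of the remaining results

**Proof of Proposition 1.** (i) Where finite, the score is strictly decreasing on $[x,p)$ and on $[p\vee x,\infty)$. By Assumption 2(ii), the only possible maximizers are $x$ and $p\vee x$. Neither incurs a charge, and comparing the two gives the stated rule.

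(ii) A buyer has $y\le p\vee\Gamma(\theta)$, since otherwise moving her down to that point would raise her score. Also $y\rho\le R_\pi(y)\le r$. This proves the formula when $y=p\vee\Gamma(\theta)$.

Otherwise $y<\Gamma(\theta)$. Every interval $(y,y+\varepsilon]$ must then carry a positive toll, so it contains a price with revenue $r$. Hence $y\bar F_\pi(y+)=r$, which gives $y=r/\rho$.

(iii) Fix $s$ and $t<t'$. Suppose $y'$ maximizes the score of $t$, $y$ maximizes the score of $t'$, and $y<y'$. Both destinations are available to both types, and $\tau((y,y'])$ is finite. Adding the two optimality inequalities gives
$$
w_A\big(x(t,s)-x(t',s)\big)\mathbb 1_{y<p\le y'}\ge\big[c(t,s,y')-c(t,s,y)\big]-\big[c(t',s,y')-c(t',s,y)\big].
$$
The left side is nonpositive and the right side is positive by (1), a contradiction. So the sets of maximizers are ordered in $t$, and all but countably many are singletons. The conditional distribution of $t$ is atomless, so the plan is deterministic. ∎

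**Proof of Proposition 2.** By Proposition 1(iii), the plan is an increasing map. So the buyers are the types above $x_q$, and $\rho=\bar F(x)$ is a valid final rank. Proposition 1(ii) gives (2).

For any $q'\in[r^M/p,1]$, formula (2) with $q'$ in place of $q$ defines a plan in $\Pi(p)$ that sells $q'$. Here we use $tx_t\le r^M\le pq'$. The buyer of rank $t$ reaches $z>p$ exactly when $t\le pq'/z$ and $z\le\Gamma(x_t)$. Setting $c_y(x,z)=0$ for $z\le x$, the value of $J_p$ at this plan is
$$
v(q')=\int_0^{q'}\big[w_0p+w_A(x_t-p)-c(x_t,p)\big]dt+\int_p^\infty\!\!\int_0^{pq'/z}\big(w_P-c_y(x_t,z)\big)^+dt\,dz .
$$
The finite mean gives $tx_t\to0$ as $t\to0$. So $x_{pt/z}=o(z)$ uniformly for $t\in[r^M/p,1]$, and the integrand in $\Delta$ vanishes for large $z$. Hence $\Delta$ is continuous and $v'=\Delta$.

By submodularity, $c(x,p)$ is strictly decreasing in $x\le p$, and $c_y(x,z)$ is weakly decreasing in $x\le z$. So $\Delta$ is strictly decreasing. By Lemma 4, $q$ maximizes $v$. ∎

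**Proof of Proposition 3.** The proof of Proposition 2 shows that (a) implies (b). Suppose (a) fails and (b) holds. Then $c_{xy}$ has a nonnegative integral over some rectangle in $\{y\ge x\}$. By continuity, $c_{xy}\ge0$ on an open square $Q\subset\{y>x>0\}$. Let $(x_0,y_0)$ be its center, and set $\beta=c_y(x_0,y_0)>0$. The function $\Gamma$ is continuous, with $\Gamma(x_0)=y_0$.

Give valuations the symmetric triangular density on $X=[x_0-\eta,x_0+\eta]$. For small $\eta$, this distribution is allowed in the DK model. The map $x\mapsto y_0\wedge\big((x_0+\eta)/\bar F(x)\big)$ induces the price $x_0+\eta$. As $\eta\to0$, its payoff tends to
$$
\int_{x_0}^{y_0}\big(\beta-c_y(x_0,z)\big)\frac{x_0}z\,dz>0 .
$$
An optimal plan exists and satisfies (2), so its payoff is at most $\beta(\max_X\Gamma-p)^+$. Hence there is $\zeta>0$ such that, for all small $\eta$,
$$
p<y_0-2\zeta,\qquad \min_X\Gamma>y_0-\zeta,\qquad X\times[y_0-2\zeta,y_0-\zeta]\subset Q .
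$$
By (2), an interval of types is mapped onto $(y_0-2\zeta,y_0-\zeta)$ in strictly increasing order. Match these types to the same distribution of destinations in decreasing order. Demand is unchanged. Cost does not rise, because the decreasing coupling is cheapest when $c_{xy}\ge0$. The new plan is optimal and violates (2), a contradiction. ∎

**Proof of Proposition 4.** Let $x\equiv1$, and let $c=\infty$ above $2$. Half of the consumers have zero cost on $[1,2]$. The other half have types drawn from $\mu_0$ and costs
$$
c(\theta,y)=\tfrac1{25}\big[2u+\ell(\theta,u)-\ell(\theta,0)\big],\qquad u=2-2/y .
$$
These costs are strictly increasing and $\frac14$-Lipschitz on $[1,2]$.

Take any plan, with price $p\in[1,2]$. Let $\rho$ be the final rank, with ties broken at random, so that $\rho$ is uniform. Since $y\rho\le R_\pi(y)\le p$, we have $y\vee p\le\bar y:=2\wedge(p/\rho)$. Put $e=\mathbb E[\bar y-y\vee p]\ge0$. By concavity of $p\ln(2/p)$,
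$$
CS^P=p\ln(2/p)-e\le\ln2-(1-\ln2)(p-1)-e .
$$
Replace $y$ by $\hat y=2\wedge(1/\rho)$. The new plan has price $1$ and surplus $\ln2$. Since $\hat y\le\bar y$ and $y\ge1$, we have $\mathbb E(\hat y-y)^+\le e+p-1$. So the designer gains at least
$$
\tfrac34e+(\tfrac34-\ln2)(p-1).
$$
An optimal plan must therefore have $p=1$ and $e=0$, which means $y=\hat y$.

The optimal plans are thus the cheapest couplings of types with the distribution of $\hat y$. This distribution has an atom of mass $1/2$ at $2$. The zero-cost consumers must fill it, since otherwise an exchange of destinations strictly lowers cost. Conditional on $\hat y<2$, the variable $u=2-2/\hat y$ is uniform. What remains is the stated transport problem, up to a positive affine transformation of its objective. ∎

**Verification of Example 1.** Subtract the immune consumers' demand $\frac34(1-z)$ from the displayed curve. The result equals $1/4$ at $z=1/3$, is weakly decreasing, and dominates $\frac14(1-z)$. So the curve can be generated by moving persuadable consumers upward. Its price is $1/3$, and its consumer surplus is $\frac18\ln3+\frac{\sqrt3}2-\frac34>\frac14$.

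Now take any plan, with price $p$ and profit $r$. We have $\frac14\le r\le p(1-\frac34p)$, so $p\ge1/3$. If $p>z_0$, surplus is at most $\int_{z_0}^1(1-\frac34z)\,dz<\frac14$.

If $p\le z_0$, demand is at most $r/z$ on $[p,z_0]$. The immune consumers have density $3/4$, so demand is at most $r/z_0-\frac34(z-z_0)$ on $[z_0,1]$. Integrating,
$$
CS^P\le p(1-\tfrac34p)\big[\ln(z_0/p)+\sqrt3-1\big]-\tfrac38(1-z_0)^2 .
$$
On $[1/3,z_0]$ the bracket is less than $3/2$. The derivative of the bound is therefore less than $\frac32(1-\frac32p)-(1-\frac34p)\le0$. So the bound is largest only at $p=1/3$, where equality requires the displayed demand curve. ∎
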